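# On Synchronisation Values in Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study turn-based stochastic games in which one player tries to concentrate the probability mass in a set of target states, either once (*eventual* synchronisation) or infinitely often (*weak* synchronisation). Sure and almost-sure winning are known to be decidable for these games. Limit-sure winning, which asks whether the value is 1, had been solved only in the absence of an adversary.

We show that limit-sure winning is PSPACE-complete for both objectives, and that weak synchronisation always admits an optimal strategy. We also show that both values can be computed to any precision. The proofs express synchronisation as a constraint on the frequency of visits to the target, under a weighting of the rounds that the synchronising player may choose.

## 1 Introduction

A probabilistic model can describe a single system or a large population of identical agents, such as molecules, cells or robots. In the second reading, the probability of a state is the fraction of the population that occupies it. A basic requirement is then *synchronisation*: nearly all agents should be in a target set at the same moment.

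Consider a finite stochastic game. In each round player 1 chooses an action, player 2 chooses a reply, and the next state is drawn at random. Strategies $\sigma$ and $\tau$ of the two players determine the distribution of the state $X_n$ after $n$ rounds. For a target set $T$, the values of eventual and weak synchronisation are

$$\sup_\sigma\inf_\tau\ \sup_n\ \mathbb P_{\sigma,\tau}(X_n\in T)\qquad\text{and}\qquad \sup_\sigma\inf_\tau\ \limsup_{n\to\infty}\ \mathbb P_{\sigma,\tau}(X_n\in T).$$

The difficulty lies in the order of the quantifiers. The successful round $n$ may depend on $\tau$, but player 1 sees only one history and knows neither $\tau$ nor the current distribution. These games therefore have a form of imperfect information, and they are not determined [5]. We ask whether one can decide that such a value is 1, and whether one can compute it.

For an example, take four states $q_0,q_1,q_2,q_3$. The game starts in $q_0$, which it leaves for $q_1$ with probability $1/2$ in each round. The owner of $q_1$ may stay there or move to $q_2$, and $q_2$ leads to the absorbing state $q_3$.

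- Let player 1 own $q_1$ and let $T=\{q_2\}$. Waiting until a late deadline shows that the eventual value is 1. No strategy attains this value, because the numbers $\mathbb P(X_n=q_2)$ are all below 1 and sum to at most 1.
- Let player 2 own $q_1$ and let $T=\{q_1,q_3\}$. At any deadline fixed in advance, player 2 can keep at least half of the mass outside $T$. However, the expected number of rounds spent outside $T$ is at most 3. So among the first $N$ rounds there is one with mass at least $1-3/N$ in $T$, and the value is again 1.

**Related work.** Doyen, Massart and Shirmohammadi [6] solved sure, almost-sure and limit-sure synchronisation for Markov decision processes (MDPs). The closest work to ours is that of Doyen [5], who introduced the games above and solved the sure and almost-sure modes. That work covers neither the limit-sure mode nor the values, and to our knowledge both questions have remained open.

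Comparing the eventual value exactly with a threshold is as hard as the Positivity problem for linear recurrences, already for Markov chains [1]. For probabilistic automata, where the controller is blind, both the value 1 problem [9] and approximation [13] are undecidable. Keeping the distribution of an MDP inside a safe set has been approached by invariant synthesis [2].

Our starting point is the treatment of frequency 1 constraints by Forejt and Krčál [7]. They cut the behaviour of an arbitrary strategy into phases labelled by finite sets, and find a repeated label before much error has accumulated. They then round the error on the resulting cycle to zero and repeat the cycle in ever longer phases. Section 4 carries this plan over to games.

Several other ingredients have precedents. Games with arbitrary weights on the rounds are studied in [15, 17]. Restricting a game to value-preserving moves is a standard device [8, 10]. Our handling of fixed deadlines adapts the predecessor sequence of [6]. Replacing long words by short ones with a small relative error is in the spirit of [3], which concerns distance automata.

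**Our contributions.** We first show that the unknown successful round can be replaced by a probability distribution over rounds that does not depend on the adversary. This turns synchronisation into a weighted frequency constraint.

We then prove that player 1 always has an optimal strategy for weak synchronisation. We also prove that the eventual value can be 1 only for the two reasons seen in the example: fixed deadlines suffice, or the game is almost-surely weakly synchronising. It follows that both limit-sure problems are PSPACE-complete. The upper bound uses the almost-sure algorithm of [5] as a subroutine.

Finally, we show that both values can be approximated to any precision. The main step is to prove that every weighting of the rounds can be imitated by one of computably bounded length.

## 2 Preliminaries

We write $\mathcal D(X)$ for the set of distributions over $X$. Vectors are compared componentwise, and a scalar added to a vector is added to every component. Both $\|\cdot\|$ and $\operatorname{dist}$ refer to the maximum norm.

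**Stochastic games.** A *game* is a tuple $G=(Q,A,\delta)$ with finite sets $Q$ and $A$ and a rational transition function $\delta:Q\times A\times A\to\mathcal D(Q)$. We put $m=|Q|$. A *history* of $n$ rounds is any sequence $q_0a_0b_0q_1\cdots q_n$ of states, actions and replies, possibly of probability zero.

A strategy $\sigma$ of player 1 maps histories to $\mathcal D(A)$. A strategy $\tau$ of player 2 maps a history and the action just chosen to $\mathcal D(A)$. A strategy is *counting* if it is deterministic and uses only the last state and the length of the history (and, for player 2, the action just chosen).

**Synchronisation.** Fix a rational initial distribution $d$ and a target $T\subseteq Q$. Let $c$ be the indicator vector of $Q\setminus T$, and let $e_n(\sigma,\tau)=\mathbb P_{\sigma,\tau}(X_n\notin T)$. We work with the *errors*

$$\mathrm{err}_{\rm ev}=\inf_\sigma\sup_\tau\inf_n e_n(\sigma,\tau),\qquad \mathrm{err}_{\rm wk}=\inf_\sigma\sup_\tau\liminf_n e_n(\sigma,\tau),$$

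which are one minus the respective values. A strategy is *optimal* if it attains the outer infimum.

**Definition 1 (Winning modes).** An objective is won *limit-surely* if its error is 0. It is won *almost-surely* if, in addition, an optimal strategy exists.

We use two known complexity results. Almost-sure weak synchronisation in games is decidable in PSPACE [5]. Limit-sure eventual and limit-sure weak synchronisation are PSPACE-hard already for MDPs [6].

**Schedules.** Define $\Psi:\mathbb R^Q\to\mathbb R^Q$ by

$$\Psi(x)(q)=\min_a\max_b\ \delta(q,a,b)\cdot x .$$

A *schedule* is a sequence $u=u_0\ldots u_{k-1}$ of non-negative reals. Its *length* is $k$, its *weight* is $|u|=\sum_n u_n$, and the *cost* of a run is $\sum_n u_nc(X_n)$. Let $\Psi_u$ be the identity if $u$ is empty, and put $\Psi_{u_0u'}(x)=u_0c+\Psi(\Psi_{u'}(x))$.

By backward induction, $\Psi_u(x)$ is the value vector of the $k$-round game in which player 1 minimises the expectation of the cost plus $x(X_k)$. Both players have optimal counting strategies in this game. The vector $\Psi_u(x)$ is monotone in $u$ and in $x$, and for $t\ge0$ we have

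$$\Psi_{tu}(tx)=t\Psi_u(x),\qquad \|\Psi_u(x)-\Psi_u(x')\|\le\|x-x'\|,\qquad \|\Psi_u(x)-\Psi^k(x)\|\le|u|. \tag{1}$$

**Theorem 2 ([14, 16], with the bound of [11]).** *Let $f$ map a compact subset of $\mathbb R^m$ into itself and be non-expansive in the maximum norm. For every $x$ in this subset there is $1\le r\le3^m$ such that $f^{kr}(x)$ converges as $k\to\infty$.*

We fix $p=(3^m)!$. Since $\Psi$ maps every closed ball around $0$ into itself, $\Psi^{kp}(x)$ converges for every $x$.

**Subgames.** A *subgame* $H$ specifies, for each state and each $t<p$, a non-empty set of allowed actions, and for each of these a non-empty set of allowed replies. These restrictions apply in the rounds congruent to $t$ modulo $p$. We regard $G$ as the subgame that allows everything.

For schedules whose length is divisible by $p$, we define $\Psi^H_u$ as above using only allowed moves. It is again monotone and satisfies the analogue of (1). Let $F_H$ be this operator for the schedule of $p$ zeros, and let $\operatorname{Fix}(H)$ be its set of fixed points, which is a closed cone.

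We call $H$ *convergent* if $F_H^k(x)$ converges for every $x$. In particular, $G$ is convergent. For convergent $H$,

$$\operatorname{dist}(F_H^k(x),\operatorname{Fix}(H))\to0\quad\text{uniformly on bounded sets.} \tag{2}$$

This follows from Dini's theorem, since the distance is continuous in $x$ and non-increasing in $k$.

For $g\in\operatorname{Fix}(H)$, backward induction from $g_p=g$ gives vectors $g_{p-1},\ldots,g_0=g$, whose indices we read modulo $p$. In state $q$ and round $t$, the *slacks* of an allowed action $a$ and an allowed reply $b$ are the non-negative numbers

$$\operatorname{sl}(a)=\max_{b'}\delta(q,a,b')\cdot g_{t+1}-g_t(q),\qquad \operatorname{sl}(b)=\max_{b'}\delta(q,a,b')\cdot g_{t+1}-\delta(q,a,b)\cdot g_{t+1},$$

where $b'$ ranges over allowed replies. Thus

$$\delta(q,a,b)\cdot g_{t+1}=g_t(q)+\operatorname{sl}(a)-\operatorname{sl}(b). \tag{3}$$

A move is *tight* if its slack is 0. Let $H^g$ be the subgame of tight moves. Let $s(g)$ be the least positive slack, or $\infty$ if there is none. Near $g$ only tight moves matter, as the following lemma shows. Its proof is in Appendix A.1.

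**Lemma 3.** *Let $g\in\operatorname{Fix}(H)$. If $\|x\|+|u|\le s(g)/2$, then $\Psi^H_u(g+x)=g+\Psi^{H^g}_u(x)$. If $H$ is convergent, then so is $H^g$.*

## 3 Synchronisation as a frequency constraint

In the second example of the introduction, we found a good round by averaging over many rounds. The next lemma shows that such an average always exists, although it need not be uniform.

**Lemma 4.** *Let $\sigma$ be a strategy, $I\subseteq\mathbb N$ and $\theta\in\mathbb R$. Suppose that for every $\tau$ some $n\in I$ has $e_n(\sigma,\tau)<\theta$. Then there is a schedule $u$ of weight 1, supported in $I$, such that $\sum_n u_ne_n(\sigma,\tau)\le\theta$ for every $\tau$.*

*Proof.* Let $E\subseteq[0,1]^{\mathbb N}$ be the set of sequences $(e_n(\sigma,\tau))_n$ as $\tau$ varies. The strategies $\tau$ form a product of simplices, and each $e_n$ depends continuously on finitely many coordinates. Hence $E$ is compact. It is also convex, because by Kuhn's theorem an initial random choice between two strategies is equivalent to a strategy.

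The open sets $\{e\mid e_n<\theta\}$ with $n\in I$ cover $E$, so those with $n$ in some finite $J\subseteq I$ do too. Therefore

$$\max_{e\in E}\ \min_{u\in\mathcal D(J)}\ \sum_{n\in J}u_ne_n\le\theta .$$

The minimax theorem, applied to the projection of $E$ to $\mathbb R^J$, gives the required $u$. ∎

**Proposition 5.** $\mathrm{err}_{\rm ev}=\inf\{d\cdot\Psi_u(0)\mid |u|=1\}$.

*Proof.* An optimal strategy $\sigma$ for $\Psi_u(0)$ ensures $\sum_n u_ne_n(\sigma,\tau)\le d\cdot\Psi_u(0)$ for all $\tau$. Some $e_n(\sigma,\tau)$ is at most this average, which proves "$\le$".

Conversely, for $\theta>\mathrm{err}_{\rm ev}$ some $\sigma$ satisfies the hypothesis of Lemma 4 with $I=\mathbb N$. The resulting schedule has $d\cdot\Psi_u(0)\le\theta$. ∎

## 4 Limit-sure synchronisation

We have seen that eventual synchronisation need not admit optimal strategies. Weak synchronisation behaves differently, whatever its value.

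**Theorem 6.** *Player 1 has an optimal counting strategy for weak synchronisation. In particular, limit-sure and almost-sure weak synchronisation coincide.*

This is the main ingredient of the following result.

**Theorem 7.** *Limit-sure eventual synchronisation and limit-sure weak synchronisation in stochastic games are PSPACE-complete.*

Section 4.1 proves Theorem 6 and relates the two objectives. Section 4.2 gives the algorithm.

### 4.1 Properties of synchronising strategies

Call $y\in\operatorname{Fix}(G)\cap[0,1]^Q$ *renewable* if the following holds for every $\varepsilon>0$. There are a schedule $u$ of weight 1, with length $k$ divisible by $p$, and a strategy of player 1 such that from every state $q$ and against every $\tau$,

$$\mathbb E\Big(\sum_n u_nc(X_n)\Big)\le y(q)+\varepsilon\qquad\text{and}\qquad \mathbb E\big(y(X_k)\big)\le y(q)+\varepsilon. \tag{4}$$

The first inequality says that player 1 can nearly achieve the error $y$. The second says that doing so nearly preserves the ability to achieve it again.

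A witness for $y$ and $\varepsilon$ is also a witness for $y'$ and $\varepsilon+2\|y-y'\|$. Hence the renewable vectors form a compact set. The proof of Theorem 6 has three steps.

#### Identifying a renewable vector

**Lemma 8.** *There is a renewable $y$ with $d\cdot y\le\mathrm{err}_{\rm wk}$.*

*Proof.* By compactness it suffices to find, for each $\theta>\mathrm{err}_{\rm wk}$, a renewable $y$ with $d\cdot y\le\theta$. Fix $\sigma$ with $\liminf_n e_n(\sigma,\tau)<\theta$ for all $\tau$. For every $j$, Lemma 4 gives a schedule $w^j$ of weight 1, supported on rounds $n\ge j$, whose expected cost under $\sigma$ is at most $\theta$ against every $\tau$.

For a history $h$ of at most $j$ rounds, let $f_j(h)\in[0,1]$ be the largest expected cost of $w^j$ that player 2 can obtain against $\sigma$ when play continues from $h$. If $h$ has fewer than $j$ rounds and ends in $q$, then

$$f_j(h)=\sum_a\sigma(h)(a)\,\max_b\sum_{q'}\delta(q,a,b)(q')\,f_j(habq').$$

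There are countably many histories, so a subsequence of $(f_j)$ converges pointwise to some $f$. The function $f$ satisfies the same equation at every history. It is therefore a supermartingale under $\sigma$ and any $\tau$, starting from any history. Also, $\sum_q d(q)f(q)\le\theta$.

Let $z_n(q)$ be the minimum of $f$ over the histories of $n$ rounds that end in $q$. The equation gives $z_n\ge\Psi(z_{n+1})$. Hence $\Psi^n(z_{k+n})$ is non-increasing in $n$, and its limit $y^{(k)}\in[0,1]^Q$ satisfies

$$y^{(k)}\le z_k,\qquad y^{(k)}=\Psi(y^{(k+1)}).$$

In particular $y^{(k)}=F_G^i(y^{(k+ip)})$ for all $i$, so $y^{(k)}\in\operatorname{Fix}(G)$ by (2). It follows that $y^{(k)}=F_G(y^{(k+p)})=y^{(k+p)}$. Put $y=y^{(0)}$. Then $y\le z_k$ whenever $p$ divides $k$, and $d\cdot y\le d\cdot z_0\le\theta$.

It remains to prove (4). Choose $n$ with $\Psi^n(z_n)\le y+\varepsilon/2$. Choose $j\ge n$ with $f_j\le f+\varepsilon/2$ on the finitely many histories of $n$ rounds. Let $u$ be $w^j$, padded with zeros to a length $k$ divisible by $p$.

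For the first $n$ rounds, player 1 minimises the expectation of $z_n(X_n)$. Afterwards player 1 follows $\sigma$, pretending that the history so far is one that attains the minimum $z_n(X_n)$. The expected cost is at most $\mathbb E(z_n(X_n))+\varepsilon/2\le y(q)+\varepsilon$. If $h_k$ is the pretended history after $k$ rounds, then

$$\mathbb E(y(X_k))\le\mathbb E(z_k(X_k))\le\mathbb E(f(h_k))\le\mathbb E(z_n(X_n))\le y(q)+\varepsilon .\qquad∎$$

#### Rounding the loss to zero

Simply repeating a witness of (4) could lose $\varepsilon$ in every repetition. We remove this loss using the gap $s(y)$.

**Lemma 9.** *If $y$ is renewable, then for every $\varepsilon>0$ there is a schedule $u$ of weight 1 with $\Psi^{G^y}_u(0)\le y+\varepsilon$.*

*Proof.* Let $u$ and $\sigma$ witness (4) for some $\varepsilon'>0$. Let $\tau$ be an optimal counting strategy of player 2 for $\Psi^{G^y}_u(0)$. Extend $\tau$ to $G$ by answering non-tight actions with tight replies.

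Under $\sigma$ and $\tau$ from $q$, equation (3) shows that $\mathbb E(y(X_k))-y(q)$ is the expected total slack of the actions played. So the probability that $\sigma$ uses a non-tight action in the $k$ rounds is at most $\varepsilon'/s(y)$.

Modify $\sigma$ so that it uses only tight actions from the first moment it would use another one. The result is a strategy in $G^y$. Since the cost lies in $[0,1]$, its expected cost against $\tau$ is at most $y(q)+\varepsilon'+\varepsilon'/s(y)$. By the optimality of $\tau$, this number bounds $\Psi^{G^y}_u(0)(q)$. Now take $\varepsilon'$ small enough. ∎

#### Repeating the phases

**Lemma 10.** *Let $y\in\operatorname{Fix}(G)$, and let $u^1,u^2,\ldots$ be schedules of weight 1 with $\Psi^{G^y}_{u^i}(0)\le y+\varepsilon_i$. Then some counting strategy $\sigma$ ensures, for all $\tau$,*

$$\liminf_n e_n(\sigma,\tau)\le d\cdot y+\liminf_i\varepsilon_i .$$

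*Proof.* The strategy works in consecutive phases. Phase $i$ has the length of $u^i$, and during it $\sigma$ is an optimal counting strategy for $\Psi^{G^y}_{u^i}(0)$.

Fix any $\tau$ in $G$. All actions played are tight. By (3), $\mathbb E(y_n(X_n))$ is non-increasing, and its total decrease is the expected total slack of the replies. As $y$ is bounded, the expected number of non-tight replies is finite. So the probability $\pi_i$ that one occurs in phase $i$ tends to 0.

Compare $\tau$ with the strategy that switches to tight replies as soon as $\tau$ would use a non-tight reply in phase $i$. Against the latter strategy, phase $i$ is played in $G^y$, and its expected cost is at most $d\cdot y+\varepsilon_i$. Against $\tau$, the expected cost is therefore at most $d\cdot y+\varepsilon_i+\pi_i$. Since $|u^i|=1$, some round $n$ of phase $i$ has $e_n(\sigma,\tau)$ at most this bound. ∎

Lemmas 8–10, with $\varepsilon_i=1/i$, prove Theorem 6. Applying Lemma 10 also to constant sequences gives a formula that we need in Section 5:

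$$\mathrm{err}_{\rm wk}=\inf\big\{d\cdot y+\varepsilon'\ \big|\ y\in\operatorname{Fix}(G),\ \varepsilon'\ge0,\ |u|=1,\ \Psi^{G^y}_u(0)\le y+\varepsilon'\big\}. \tag{5}$$

#### From eventual to weak synchronisation

Let $\mathrm{err}_{\rm fix}=\inf_n d\cdot\Psi^n(c)$. This is the error achievable with a deadline announced in advance.

**Proposition 11.** *We have $\mathrm{err}_{\rm ev}=0$ if and only if $\mathrm{err}_{\rm fix}=0$ or $\mathrm{err}_{\rm wk}=0$.*

*Proof.* Both $\mathrm{err}_{\rm fix}$ and $\mathrm{err}_{\rm wk}$ are at least $\mathrm{err}_{\rm ev}$, which gives one direction. For the other, assume $\mathrm{err}_{\rm ev}=0<\mathrm{err}_{\rm fix}$.

By Proposition 5 there are schedules $w^i$ of weight 1 with $d\cdot\Psi_{w^i}(0)\to0$. Monotonicity and (1) give $w^i_n\cdot\mathrm{err}_{\rm fix}\le d\cdot\Psi_{w^i}(0)$ for every $n$. So the largest entry of $w^i$ tends to 0.

Put $B=2^m$. For large $i$ we can cut $w^i$ into $B$ consecutive pieces, each of weight at least $1/(2B)$. For $0\le j\le B$, let $x^i_j=\Psi_v(0)\in[0,1]^Q$, where $v$ is what remains of $w^i$ after $j$ pieces. Pass to a subsequence on which each $x^i_j$ converges, and label $j$ by the set of states where the limit is 0.

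Two indices $j<j'$ have the same label $Z$. Let $\chi$ be the indicator vector of $Q\setminus Z$. There is $0<\gamma\le1/(2B)$ such that $x^i_j\ge\gamma\chi$ and $x^i_{j'}\ge\gamma\chi$ for large $i$. Let $n_i$ be the total length of the first $j$ pieces. Let $u^i$ consist of the pieces $j+1,\ldots,j'$, rescaled to weight 1. Then

$$x^i_0\ge\gamma\,\Psi^{n_i}(\chi),\qquad x^i_j\ge\gamma\,\Psi_{u^i}(\chi).$$

Consequently $d\cdot\Psi^{n_i}(\chi)\to0$, and $\Psi_{u^i}(\chi)\to0$ on $Z$.

Given $\varepsilon>0$, player 1 first ensures that the state lies in $Z$ at a fixed round with probability at least $1-\varepsilon$. Then come phases $\ell=1,2,\ldots$. In phase $\ell$, player 1 plays optimally for some $\Psi_{u^i}(\chi)$ that is at most $\varepsilon2^{-\ell}$ on $Z$.

If phase $\ell$ starts in $Z$, both its expected cost and the probability that it ends outside $Z$ are at most $\varepsilon2^{-\ell}$. So every phase starts outside $Z$ with probability at most $2\varepsilon$, and has expected cost at most $3\varepsilon$. Every phase thus contains a round with $e_n\le3\varepsilon$, and $\mathrm{err}_{\rm wk}\le3\varepsilon$. ∎

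### 4.2 The algorithm

By Theorem 6 and [5], we can test $\mathrm{err}_{\rm wk}=0$ in PSPACE. By Proposition 11, it remains to test $\mathrm{err}_{\rm fix}=0$. Define

$$\begin{aligned}\operatorname{Pre}(Y)&=\{q\mid\exists a\,\forall b:\ \operatorname{supp}\delta(q,a,b)\subseteq Y\},\\ \operatorname{Apre}(Y,X)&=\{q\mid\exists a\,\forall b:\ \operatorname{supp}\delta(q,a,b)\subseteq Y\text{ and }\operatorname{supp}\delta(q,a,b)\cap X\ne\emptyset\}.\end{aligned}$$

With $B=2^m$, the test works as follows.

1. Accept if $\operatorname{supp}d\subseteq\operatorname{Pre}^n(T)$ for some $n<B$.
2. Compute $U=\operatorname{Pre}^B(T)$ and some $1\le r\le B$ with $\operatorname{Pre}^r(U)=U$.
3. Let $\Gamma(Y,X)$ be the second component obtained by applying the map $(Y',X')\mapsto(\operatorname{Pre}(Y'),\operatorname{Apre}(Y',X'))$ $r$ times to $(Y,X\cap Y)$. Compute the nested fixed point $W=\nu Y.\,\mu X.\,(U\cup\Gamma(Y,X))$.
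4. Accept if $\operatorname{supp}d\subseteq\operatorname{Pre}^t(W)$ for some $t<r$, and reject otherwise.

**Correctness.** If $x\ge0$ has zero set $Y$, then $\Psi(x)$ has zero set $\operatorname{Pre}(Y)$. So step 1 handles the deadlines $n<B$. Moreover, $\Psi^B(c)$ lies between two positive multiples of the indicator vector $\chi$ of $Q\setminus U$. For the remaining deadlines we must therefore test whether $\inf_n d\cdot\Psi^n(\chi)=0$.

Since $\Psi^r(\chi)\le\chi$, the vectors $\Psi^{kr}(\chi)$ decrease to a limit $z$. The infimum in question equals $\min_{t<r}d\cdot\Psi^t(z)$. It thus suffices to show that $W$ is the zero set of $z$.

Consider the finite turn-based game whose actions and replies are the deterministic $r$-round strategies in $G$. Its one-round operator is $\Psi^r$. Player 1 can stay in $U$ in this game, so $1-z$ is the value of reaching $U$. By induction on the rounds, $\Gamma(Y,X)$ is the set of states where some action of this game leads surely into $Y$ and with positive probability into $X$, whatever the reply. In finite turn-based games, the states with reachability value 1 are exactly the almost-surely winning ones, and they are given by the fixed point in step 3 [4].

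The procedure stores a constant number of subsets of $Q$ and counters of $O(m)$ bits, so it runs in polynomial space. The lower bounds follow from [6]. This proves Theorem 7.

**Remark 12.** The papers [5, 6] also consider *always* and *strong* synchronisation, whose errors use $\sup_n e_n$ and $\limsup_n e_n$. For these objectives the limit-sure and almost-sure modes coincide for simpler reasons.

If player 1 cannot surely stay in $T$, then player 2 can leave $T$ within $m$ rounds with probability bounded away from 0. This settles always synchronisation.

If the strong error is 0, then the mean-payoff game with cost $c$ has value 0 on $\operatorname{supp}d$. An optimal memoryless strategy [12] leaves player 2 with an MDP whose reachable end components all lie in $T$. Hence $e_n\to0$ against every $\tau$.

## 5 Approximating the values

Proposition 5 and formula (5) give upper bounds that converge to the errors, but they do not say when to stop. We now supply a stopping rule.

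**Theorem 13.** *Given a game, an initial distribution, a target and a rational $\varepsilon>0$, one can compute $\mathrm{err}_{\rm ev}$ and $\mathrm{err}_{\rm wk}$ within $\varepsilon$. One can also compute finite-memory strategies that are optimal within $\varepsilon$.*

Letting the controller of an MDP act as player 2, and complementing the target, gives a consequence for distributional safety.

**Corollary 14.** *For an MDP, the suprema over all strategies of $\inf_n\mathbb P(X_n\in T)$ and of $\liminf_n\mathbb P(X_n\in T)$ can be computed to any precision.*

### 5.1 Properties of long schedules

We view a schedule as a word of *blocks*, each of length $p$. In this subsection and in Appendix A.2, blocks are listed in the order in which backward induction applies them, that is, last block first. We write $x\circ u$ for $\Psi^H_u(x)$, so that $x\circ(uv)=(x\circ u)\circ v$.

**Proposition 15.** *Given a convergent subgame $H$ and a rational $\varepsilon>0$, one can compute $N$ with the following property. For every $g\in\operatorname{Fix}(H)$ and every schedule $u$, there is a schedule $v$ of at most $N$ blocks such that*

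$$|v|=|u|\qquad\text{and}\qquad\|g\circ u-g\circ v\|\le\varepsilon|u|.$$

The proof is by induction on the number of moves that $H$ allows. Assume $\varepsilon<1$ and put $\eta=\varepsilon/18$. Let

$$L=\{g\in\operatorname{Fix}(H)\mid H^g=H\}.$$

A vector $g$ lies in $L$ exactly when there are $g_0,\ldots,g_p$ with $g_0=g_p=g$ and $\delta(q,a,b)\cdot g_{t+1}=g_t(q)$ for all allowed moves. So $L$ is a linear subspace. By Lemma 3,

$$(x+\ell)\circ u=x\circ u+\ell\qquad\text{for all }\ell\in L. \tag{6}$$

Away from $L$, some move is locally useless and the induction hypothesis applies. A schedule that starts and ends near $L$ acts almost as a translation, and translations can be merged. We treat these situations in turn.

#### Light schedules away from $L$

For rationals $\alpha,\beta>0$, let $K(\alpha,\beta)$ be the compact set of all $g\in\operatorname{Fix}(H)$ with $\operatorname{dist}(g,L)\ge\alpha$ and $\|g\|\le\beta$.

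**Lemma 16.** *One can compute $\rho\in(0,1]$ and $N_1$ with the following property. For all $g\in K(\alpha,\beta)$ and $|u|\le\rho$, there is $v$ of at most $N_1$ blocks with $|v|=|u|$ and $\|g\circ u-g\circ v\|\le\eta|u|$.*

*Proof.* If $K(\alpha,\beta)$ is empty there is nothing to prove. This covers the base of the induction.

Otherwise, cover $K(\alpha,\beta)$ by finitely many open balls with centres $g'\in K(\alpha,\beta)$ and radii $s(g')/4$. This shows that for some $\rho>0$, every $g\in K(\alpha,\beta)$ has a $g'\in K(\alpha,\beta)$ with

$$\|g-g'\|+\rho\le s(g')/2 .$$

This property of $\rho$ is expressible in the decidable first-order theory of the reals, so a rational $\rho\le1$ can be found by search.

For $|u|\le\rho$, Lemma 3 gives $g\circ u=g'+\Psi_u^{H^{g'}}(g-g')$. Taking for $u$ the zero block shows that $g-g'\in\operatorname{Fix}(H^{g'})$. The subgame $H^{g'}$ is convergent and allows fewer moves than $H$, so the induction hypothesis with precision $\eta$ provides $v$. Since $|v|=|u|$, the identity from Lemma 3 holds for $v$ too, and the estimate transfers to $H$.

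The finitely many subgames $H^{g'}$ can be listed using the theory of the reals. We let $N_1$ be the largest of their bounds. ∎

#### Schedules that stay away from $L$

Let $C=1/\rho$, where $\rho$ is given by Lemma 16 for $\alpha=\beta=1$.

**Lemma 17.** *One can compute $N_2$ with the following property. Let $g\in\operatorname{Fix}(H)$, $\|g\|\le C$ and $|u|\le1$. Suppose that $\operatorname{dist}(g\circ u',L)\ge\eta^2$ for every proper prefix $u'$ of $u$ with $|u'|\ge\eta$. Then there is $v$ of at most $N_2$ blocks with $|v|=|u|$ and $\|g\circ u-g\circ v\|\le7\eta$.*

The proof, given in Appendix A.2, cuts $u$ into boundedly many factors. Early in every long factor the trajectory passes close to a fixed point, and from there Lemma 16 applies.

#### Merging the returns to $L$

We now finish the proof of Proposition 15. If $|u|=0$, take $v$ empty. Otherwise scale $g$ and $u$ so that $|u|=1$. By (6) we may subtract from $g$ a nearest point of $L$, and so assume $\|g\|=\operatorname{dist}(g,L)$.

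If $\|g\|\ge C$, apply Lemma 16 to $g/\|g\|\in K(1,1)$ and $u/\|g\|$, and scale back. So assume $\|g\|<C$. If no prefix of $u$ brings $g$ within $\eta$ of $L$, then Lemma 17 applies directly.

In the remaining case, write $u=u^0u^1\cdots u^ku^*$ as follows.

- The factor $u^0$ is the shortest prefix with $\operatorname{dist}(g\circ u^0,L)\le\eta$.
- For $j\ge1$, the factor $u^j$ is the shortest prefix of the remaining word that has positive weight and satisfies $\operatorname{dist}(0\circ u^j,L)\le\eta|u^j|$.
- The factor $u^*$ is what is left when no such prefix exists.

Lemma 17 applies to $u^0$ from $g$. It also applies, from $0$, to each later factor of positive weight once that factor is scaled to weight 1. Indeed, a proper prefix of scaled weight at least $\eta$ ends at distance more than $\eta^2$ from $L$.

We obtain replacements $v^0,\ldots,v^k,v^*$ of the same weights, each with at most $N_2$ blocks. Their errors are at most $7\eta$ for $v^0$, at most $7\eta|u^j|$ for $v^j$ with $j\ge1$, and at most $7\eta|u^*|$ for $v^*$. If $|u^*|=0$, we take $v^*$ empty.

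Choose $\ell_0,\ldots,\ell_k\in L$ with $\|g\circ u^0-\ell_0\|\le\eta$ and $\|0\circ u^j-\ell_j\|\le\eta|u^j|$ for $j\ge1$. By (6) and non-expansiveness, $g\circ u$ is within $2\eta$ of

$$x^*=\ell_0+\sum_{j=1}^k\ell_j+0\circ u^* .$$

Apply Carathéodory's theorem for cones to the vectors $(\ell_j,|u^j|)\in\mathbb R^{m+1}$. It gives numbers $t_1,\ldots,t_k\ge0$, at most $m+1$ of them non-zero, such that

$$\sum_{j=1}^k t_j\ell_j=\sum_{j=1}^k\ell_j,\qquad\sum_{j=1}^k t_j|u^j|=\sum_{j=1}^k|u^j| .$$

Let $v$ consist of $v^0$, then the scaled schedules $t_jv^j$ with $t_j>0$, and then $v^*$. It has weight 1 and at most $(m+3)N_2$ blocks.

The vector $g\circ v^0$ is within $8\eta$ of $\ell_0$, and $0\circ(t_jv^j)$ is within $8\eta t_j|u^j|$ of $t_j\ell_j$. Using (6) again,

$$\|g\circ v-x^*\|\le8\eta+8\eta\sum_{j=1}^k t_j|u^j|+7\eta|u^*|\le16\eta .$$

Hence $\|g\circ u-g\circ v\|\le18\eta=\varepsilon$, which proves Proposition 15. ∎

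### 5.2 The algorithm

The procedure for Theorem 13 has three steps.

1. List the subgames $G^y$ for $y\in\operatorname{Fix}(G)$, using the theory of the reals. They are convergent by Lemma 3, and they include $G=G^0$.
2. Let $N$ be the largest of their bounds from Proposition 15, for precision $\varepsilon/2$.
3. Restrict the infima in Proposition 5 and in (5) to schedules of at most $N$ blocks, and compute them within $\varepsilon/2$.

Appending rounds of weight zero does not change $\Psi_u(0)$, so in Proposition 5 we may assume that lengths are divisible by $p$. By Proposition 15 with $g=0$, the restriction in step 3 raises each infimum by at most $\varepsilon/2$.

The restricted infima are definable in the theory of the reals. They can therefore be approximated by binary search, and algebraic witnesses can be found.

For eventual synchronisation, player 1 uses an optimal strategy for the witnessing schedule. For weak synchronisation, player 1 repeats the witnessing schedule forever as in Lemma 10. Both strategies need only a bounded round counter. This proves Theorem 13.

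## 6 Conclusions

Limit-sure synchronisation in stochastic games has the same complexity as in MDPs, and the eventual and weak values are computable. Both results rest on reading synchronisation as a frequency constraint with adjustable weights.

We have not obtained a useful complexity bound for the approximation algorithm. The values of always and strong synchronisation remain open when both players are present, since there the relevant round is chosen against player 1. Concurrent games are also open. In them a non-tight action played with small probability can be essential, so Lemmas 3 and 9 do not carry over.

## References

1. S. Akshay, T. Antonopoulos, J. Ouaknine, and J. Worrell. Reachability problems for Markov chains. *Information Processing Letters*, 115(2), 2015.
2. S. Akshay, K. Chatterjee, T. Meggendorfer, and Đ. Žikelić. MDPs as distribution transformers: affine invariant synthesis for safety objectives. In *CAV*, 2023.
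3. T. Colcombet and L. Daviaud. Approximate comparison of distance automata. In *STACS*, 2013.
4. L. de Alfaro, T. A. Henzinger, and O. Kupferman. Concurrent reachability games. *Theoretical Computer Science*, 386(3), 2007.
5. L. Doyen. Stochastic games with synchronization objectives. *Journal of the ACM*, 70(3), 2023. Conference version in *LICS*, 2022.
6. L. Doyen, T. Massart, and M. Shirmohammadi. The complexity of synchronizing Markov decision processes. *Journal of Computer and System Sciences*, 100, 2019.
7. V. Forejt and J. Krčál. On frequency LTL in probabilistic systems. In *CONCUR*, 2015. arXiv:1501.05561.
8. H. Gimbert and F. Horn. Solving simple stochastic tail games. In *SODA*, 2010.
9. H. Gimbert and Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. In *ICALP*, 2010.
10. E. Kohlberg. Invariant half-lines of nonexpansive piecewise-linear transformations. *Mathematics of Operations Research*, 5(3), 1980.
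11. B. Lemmens and M. Scheutzow. On the dynamics of sup-norm non-expansive maps. *Ergodic Theory and Dynamical Systems*, 25(3), 2005.
12. T. M. Liggett and S. A. Lippman. Stochastic games with perfect information and time average payoff. *SIAM Review*, 11(4), 1969.
13. O. Madani, S. Hanks, and A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artificial Intelligence*, 147, 2003.
14. R. D. Nussbaum. Omega limit sets of nonexpansive maps: finiteness and cardinality estimates. *Differential and Integral Equations*, 3(3), 1990.
15. J. Renault and X. Venel. Long-term values in Markov decision processes and repeated games, and a new distance for probability spaces. *Mathematics of Operations Research*, 42(2), 2017.
16. R. Sine. A nonlinear Perron–Frobenius theorem. *Proceedings of the AMS*, 109(2), 1990.
17. B. Ziliotto. General limit value in zero-sum stochastic games. *International Journal of Game Theory*, 45, 2016.

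## A Details of the proofs

### A.1 Proof of Lemma 3

Consider one round of backward induction applied to $g_{t+1}+x'$, where $\|x'\|\le s(g)/2$. By (3), the pair $(a,b)$ in state $q$ evaluates to

$$g_t(q)+\operatorname{sl}(a)-\operatorname{sl}(b)+\delta(q,a,b)\cdot x' .$$

The last term varies by at most $s(g)$ over all pairs. So for every $a$ the maximum is attained at a tight reply, and the minimum is then attained at a tight action. The result is $g_t$ plus the result of the same round of $H^g$ applied to $x'$.

Adding the weight $u_n$ of that round leaves a perturbation of norm at most $\|x'\|+u_n$. All perturbations therefore have norm at most $\|x\|+|u|\le s(g)/2$, and the identity follows by induction on the rounds.

For the second claim, fix $x$ and choose $\lambda>0$ with $\lambda\|x\|\le s(g)/2$. Then

$$F_{H^g}^k(x)=\big(F_H^k(g+\lambda x)-g\big)/\lambda$$

for all $k$, and the right-hand side converges. ∎

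### A.2 Proof of Lemma 17

Take $\rho$ and $N_1$ from Lemma 16 for $\alpha=\eta^2/2$ and $\beta=C+2$. Put

$$M=2\lceil1/\rho\rceil+2,\qquad\zeta=\min\{\eta^2/4,\ \eta/M\}.$$

By (2), there is $D\ge1$ such that $\operatorname{dist}(F_H^D(x),\operatorname{Fix}(H))\le\zeta$ whenever $\|x\|\le C+1$. For each fixed $D$ this is a first-order statement over the reals, so $D$ can be found by search. By (1), $\|g\circ u'\|\le C+1$ for every prefix $u'$ of $u$.

Call the longest prefix of $u$ of weight less than $\eta$ the *head*. Replace it by a single block of the same weight. Both the head and its replacement move the fixed point $g$ by at most $\eta$, so the error is at most $2\eta$.

Cut the rest of $u$ by alternately taking a longest factor of weight at most $\rho$, possibly empty, and a single block. Each completed pair of factors weighs more than $\rho$, so there are at most $M$ factors. Keep every factor that has at most $D\lceil1/\zeta\rceil$ blocks.

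A longer factor has weight at most $\rho\le1$. Among its first $\lceil1/\zeta\rceil$ groups of $D$ consecutive blocks, one therefore has weight at most $\zeta$. Let $u'$ be the prefix of $u$ that ends with this group, and put $x=g\circ u'$. By (1) and the choice of $D$, there is $g'\in\operatorname{Fix}(H)$ with $\|x-g'\|\le2\zeta$.

The prefix $u'$ is proper and longer than the head, so $\operatorname{dist}(x,L)\ge\eta^2$. It follows that $g'\in K(\eta^2/2,C+2)$. Let $w$ be the part of the factor after $u'$. Lemma 16, applied at $g'$, gives a replacement $w'$ of the same weight and at most $N_1$ blocks. By non-expansiveness,

$$\|x\circ w-x\circ w'\|\le4\zeta+\eta|w| .$$

Perform all replacements from the last to the first. Each is then evaluated at a point of the original trajectory, and the maps that follow it are non-expansive. The total error is thus at most $2\eta+4\zeta M+\eta\le7\eta$. The resulting schedule has weight $|u|$ and at most $N_2=1+M(D\lceil1/\zeta\rceil+N_1)$ blocks. ∎
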